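\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ran}{ran}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\dP}{\,\mathrm d\mathbb P}

\title[A short proof of the semi-invertible Oseledets Theorem]
{A short proof of the semi-invertible Oseledets Theorem on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Froyland, Lloyd and Quas proved that a quasi-compact cocycle of operators
on a Banach space has a unique Oseledets splitting when the base is
invertible, even if the operators are not injective. Their argument starts
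from Thieullen's multiplicative ergodic theorem. We give a short proof of
the full result that assumes no multiplicative ergodic theorem, not even
the one for matrices. On the time interval $[-n,n]$, Cramer's rule supplies
explicit finite rank projections that commute with the cocycle. At a gap in
the Lyapunov spectrum these converge in operator norm, and the limit gives
the fast and the slow space together. The Banach space is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

A multiplicative ergodic theorem sorts the vectors of a space $X$ by their
rate of growth under a stationary product of linear operators. In the
\emph{semi-invertible} case, where the driving system is invertible but the
operators need not be, two kinds of subspace have to be found.

\begin{description}
\item[Slow spaces] These have finite codimension, depend on the future of
the orbit, and form the Lyapunov filtration.
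\item[Fast spaces] These have finite dimension, depend on the past of the
orbit, and turn the filtration into a splitting.
\end{description}

It is customary to construct one kind first and then to look for invariant
complements. Much of the labour goes into the geometry of subspaces of $X$:
choosing good complements, controlling angles and taking limits in the
Grassmannian. We work instead with the projection onto the fast space along
the slow space. Its finite-time version is given by a formula, and the limit
is taken by summing a geometric series of operators.

\subsection{Set-up}\label{sec:setup}

We use the framework of \cite{FLQ2}. Throughout, $\PP$ is a Borel
probability on a Borel subset $\Omega$ of a separable complete metric space,
$\sigma$ is an ergodic $\PP$-preserving homeomorphism of $\Omega$, and $X$
is a real or complex Banach space with closed unit ball $B_X$. A map from
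$\Omega$ to a topological space is \emph{$\PP$-continuous} if it is
continuous on each of countably many Borel sets that cover $\Omega$. We fix
a map $\LL\colon\Omega\to L(X,X)$ that is $\PP$-continuous for the operator
norm and satisfies
\[
\int\log^+\|\LL_\omega\|\dP<\infty .
\]
These data make up the \emph{random dynamical system} $\mathcal R$. Write
$\LL^{(n)}_\omega=\LL_{\sigma^{n-1}\omega}\cdots\LL_\omega$.

Let $\|T\|_\ic$ be the infimum of the radii $\rho$ for which finitely many
$\rho$-balls cover $T(B_X)$. This quantity is continuous, submultiplicative
and at most $\|T\|$. By Kingman's theorem there are therefore constants
$-\infty\le\kappa^*\le\lambda^*<\infty$ with
\[
\lambda^*=\lim_{n\to\infty}\frac1n\log\|\LL^{(n)}_\omega\|,\qquad
\kappa^*=\lim_{n\to\infty}\frac1n\log\|\LL^{(n)}_\omega\|_\ic
\]
almost everywhere. For $v\in X$ and $-\infty\le t<\infty$ put
\[
\lambda(\omega,v)=\limsup_{n\to\infty}\frac1n\log\|\LL^{(n)}_\omega v\|,
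\qquad \mathcal V_t(\omega)=\{v:\lambda(\omega,v)\le t\},
\]
and let $\alpha(\omega)$ be the infimum of the $t$ for which
$\mathcal V_t(\omega)$ has finite codimension. Values of
$\lambda(\omega,\cdot)$ above $\alpha(\omega)$ are the \emph{exceptional}
exponents, and $\mathcal R$ is \emph{quasi-compact} if
$\alpha(\omega)<\lambda^*$ almost everywhere.

The Grassmannian $\mathcal G(X)$ consists of the closed subspaces that have
a closed complement. If $E_0$ and $F_0$ are closed and $X=E_0\oplus F_0$, a
neighbourhood base at $E_0$ is given by the sets of graphs
$\{(I+S)E_0: S\in L(E_0,F_0),\ \|S\|<\epsilon\}$.

\begin{definition}\label{def:splitting}
An \emph{Oseledets splitting} consists of $1\le p\le\infty$ and, for each
integer $1\le i\le p$, a number $\lambda_i$, a map
$V_i\colon\Omega\to\mathcal G(X)$ of constant finite codimension and a map
$E_i\colon\Omega\to\mathcal G(X)$ of constant finite dimension. Setting
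$V_{p+1}(\omega)=\mathcal V_{\alpha(\omega)}(\omega)$ if $p<\infty$, we
require the following on an invariant set of full measure:
\begin{enumerate}
\item $\lambda_1>\lambda_2>\cdots$ is the list of exceptional exponents;
\item $X=V_1(\omega)\supset V_2(\omega)\supset\cdots\supset
\mathcal V_{\alpha(\omega)}(\omega)$, and the last space equals
$\bigcap_{i=1}^pV_i(\omega)$ exactly when $p=\infty$;
\item $\frac1n\log\|\LL^{(n)}_\omega v\|\to\lambda_i$ exactly when
$v\in V_i(\omega)\setminus V_{i+1}(\omega)$;
\item $V_i(\omega)=E_i(\omega)\oplus V_{i+1}(\omega)$, a direct sum of
closed subspaces;
\item $\LL_\omega V_i(\omega)\subset V_i(\sigma\omega)$ and
$\LL_\omega E_i(\omega)=E_i(\sigma\omega)$.
\end{enumerate}
The splitting is \emph{$\PP$-continuous} if all the $V_i$ and $E_i$ are.
\end{definition}

\begin{remark}
The inclusion in (5) is written as an equality in \cite{FLQ2}. For $i=1$
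this would force $\LL_\omega$ to be surjective, so it has to be read as an
inclusion, as it is in \cite{GTQ1}.
\end{remark}

\subsection{Multiplicative Ergodic Theorems}

The theorem of Oseledets \cite{Oseledets} for matrices was carried over to
Hilbert spaces by Ruelle \cite{Ruelle}, and to Banach spaces by Ma\~n\'e
\cite{Mane}, Thieullen \cite{Thieullen} and Lian and Lu \cite{LianLu}. In
the Banach space results a splitting is obtained only for injective
operators. Froyland, Lloyd and Quas showed that injectivity is unnecessary,
first for matrices \cite{FLQ1} and then in the following form.

\begin{maintheorem*}[Froyland, Lloyd and Quas \cite{FLQ2}]
Let $\mathcal R$ be as in Section \ref{sec:setup}. If $\kappa^*<\lambda^*$,
then $\mathcal R$ is quasi-compact and has a $\PP$-continuous Oseledets
splitting, which is unique up to null sets.
\end{maintheorem*}

The proof in \cite{FLQ2} applies Thieullen's theorem to an injective
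extension of the cocycle and projects the resulting splitting back to $X$.
Gonz\'alez-Tokman and Quas \cite{GTQ1} treat separable spaces, again taking
the filtration from an earlier theorem.

Direct proofs came later. Blumenthal \cite{Blumenthal} obtains the
filtration from volume growth. So do Gonz\'alez-Tokman and Quas
\cite{GTQ2}, who deduce a splitting by duality when $X$ is separable and
reflexive. Ghani Varzaneh and Riedel \cite{GVR} obtain a splitting for
compact cocycles on fields of separable spaces, and Lee \cite{Lee} gives a
simplified construction for separable $X$ using Bernstein numbers. The
arguments of \cite{Blumenthal,GTQ2,Lee} remove one exponent at a time and
then study the cocycle on the remaining slow space. Recently Zaidan
\cite{Zaidan} avoided this induction, and allowed non-separable spaces, by
means of a Banach space singular value decomposition and quantitative
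estimates on approximate slow spaces and angles. These papers allow weaker
measurability hypotheses than \cite{FLQ2}, and \cite{Zaidan} also gives
effective bounds. We do not pursue those extensions.

Our contribution is a simpler proof of the Main Theorem. It uses no singular
values, no choice of complements or of well-conditioned bases, no angle
estimates, no Cauchy sequences of subspaces, and no extended, quotient or
restricted cocycle to which the construction must be reapplied. The results
that we quote are the theorems of Birkhoff, Kingman and Lusin, Poincar\'e
recurrence, and the Hahn--Banach and open mapping theorems.

Several ingredients are borrowed. Applying Kingman's theorem to exterior
powers and then arguing along one orbit is the strategy of Raghunathan
\cite{Raghunathan} and Ruelle \cite{Ruelle}. Our quantities $D_k$ are
variants of the volume growths in \cite{Blumenthal,GTQ2}, which also contain
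analogues of the first inequality of Lemma \ref{lem:kappa}. Making a nearly
optimal choice on $[-n,n]$, from a countable list, and looking at time $0$
is Lee's way of finding the top fast space \cite{Lee}. Two-sided and uniform
forms of Kingman's theorem, of the type of Lemma \ref{lem:kingman}, appear
in \cite{Lee,Zaidan}; these two papers are the closest to ours. Quas,
Thieullen and Zarrabi \cite{QTZ} bound the angle between fast and slow
spaces using ratios of volume growths, under uniform hypotheses. Estimating
a finite-interval Green's function by Cramer's rule is a standard device for
Schr\"odinger operators (see \cite{BG}), and Lemma \ref{lem:compare} is an
estimate of a kind familiar from the theory of exponential dichotomies (see
\cite{Coppel}). What appears to be new is Lemma \ref{lem:cramer}, which
turns volume growth directly into a dichotomy and so replaces the subspace
geometry.

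\subsection{Overview}

Section \ref{sec:forms} is deterministic. There we write down the
finite-time projections, estimate them, and show that two families
satisfying such estimates nearly agree at the middle of the interval. In
Section \ref{sec:splitting} we pass to the limit along a typical orbit, and
then deduce existence and uniqueness of the splitting.

\section{Forms and projections on a Banach space}\label{sec:forms}

Let $\mathcal A^k$ be the space of bounded alternating $k$-linear forms on
$X$, normed by the supremum over $B_X^k$; the space $\mathcal A^0$ consists
of the scalars. An operator $T$ acts on tuples $u=(u_1,\dots,u_k)$ entry by
entry, and on forms by $(T^*\psi)(u)=\psi(Tu)$. Define
\[
D_k(T)=\|T^*\colon\mathcal A^k\to\mathcal A^k\|
=\sup\{|\psi(Tu)|:\|\psi\|\le1,\ u\in B_X^k\}.
\]
By multilinearity $D_k$ is continuous in the operator norm. We have
$D_0(T)=1$, $D_1(T)=\|T\|$, and
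\[
D_k(ST)\le D_k(S)D_k(T),\qquad D_k(T)\le\|T\|^k .
\]
For $x\in X$, $f\in X^*$ and $\psi\in\mathcal A^k$ we use the usual products
\begin{align*}
(\iota_x\psi)(x_2,\dots,x_k)&=\psi(x,x_2,\dots,x_k),\\
(f\wedge\psi)(x_0,\dots,x_k)&=\sum_{j=0}^k(-1)^jf(x_j)\,
\psi(x_0,\dots,\widehat{x_j},\dots,x_k).
\end{align*}
They satisfy $\|\iota_x\psi\|\le\|x\|\|\psi\|$ and
$\|f\wedge\psi\|\le(k+1)\|f\|\|\psi\|$.

\begin{lemma}\label{lem:pigeon}
For every $T\in L(X,X)$ we have
$\limsup_{k\to\infty}D_k(T)^{1/k}\le\|T\|_\ic$.
\end{lemma}

\begin{proof}
Cover $T(B_X)$ by $N$ balls of radius $\rho>0$, and let $R\ge\rho$ bound the
norms of their centres. Given $u\in B_X^k$, write $Tu_j=y_j+z_j$ with $y_j$
a centre and $\|z_j\|\le\rho$, and expand $\psi(Tu)$ by multilinearity. A
term containing more than $N$ of the $y_j$ has a repeated argument and
vanishes. Hence, for $k\ge N$,
\[
D_k(T)\le\sum_{j=0}^N\binom kjR^j\rho^{k-j}\le(k+1)^N(R/\rho)^N\rho^k .
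\]
Take $k$th roots, let $k\to\infty$, and let $\rho$ decrease to $\|T\|_\ic$.
\end{proof}

Now let $(L_j)_{j\in\mathbb Z}$ be a sequence in $L(X,X)$. For integers
$a\le b$ let $L_{b,a}=L_{b-1}\cdots L_a$ be the evolution from time $a$ to
time $b$, with $L_{a,a}=I$. The next lemma is the main step of the proof. We
push $d$ vectors forward from time $-n$, pull a $d$-form back from time $n$,
and apply Cramer's rule at each time in between.

\begin{lemma}\label{lem:cramer}
Let $d,n\ge1$. Suppose that $u\in B_X^d$, that $\varphi\in\mathcal A^d$ has
norm at most $1$, and that $\delta=\varphi(L_{n,-n}u)\ne0$. For $|a|\le n$
put $u^a=L_{a,-n}u$, $\varphi_a=L_{n,a}^*\varphi$ and
\begin{equation}\label{eq:cramer}
P_ax=\frac1\delta\sum_{j=1}^d
\varphi_a(u^a_1,\dots,u^a_{j-1},x,u^a_{j+1},\dots,u^a_d)\,u^a_j .
\end{equation}
Then each $P_a$ is a bounded projection of rank $d$. For $-n\le a\le b\le n$
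and $x\in X$ we have $L_{b,a}P_a=P_bL_{b,a}$ and
\begin{align*}
\|L_{b,a}(I-P_a)x\|&\le\Gamma_{b,a}\,D_{d+1}(L_{b,a})\,\|x\|,\\
\|P_ax\|&\le\Gamma_{b,a}\,D_{d-1}(L_{b,a})\,\|L_{b,a}x\|,
\end{align*}
where $\Gamma_{b,a}=(d+1)D_d(L_{n,b})D_d(L_{a,-n})/|\delta|$.
\end{lemma}

\begin{proof}
Since $\varphi_a$ is alternating and $\varphi_a(u^a)=\delta$, the vectors
$u^a_j$ are independent and are fixed by $P_a$. Thus $P_a$ is a projection
onto their span. Write $T=L_{b,a}$. From $u^b=Tu^a$ and
$\varphi_a=T^*\varphi_b$ we get $TP_a=P_bT$.

Let $f\in X^*$ have norm at most $1$. Moving $x$ to the first slot in
\eqref{eq:cramer} gives
\[
\delta f(x-P_ax)=(f\wedge\varphi_a)(x,u^a),\qquad
\delta f(P_ax)=(f\wedge\iota_x\varphi_a)(u^a).
\]
Use the first identity at time $b$ with the vector $Tx$, and substitute
$\iota_x\varphi_a=T^*\iota_{Tx}\varphi_b$ in the second. This yields
\begin{align*}
\delta f\bigl(T(I-P_a)x\bigr)
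&=\bigl[\iota_xT^*(f\wedge\varphi_b)\bigr](u^a),\\
\delta f(P_ax)&=\bigl[f\wedge T^*(\iota_{Tx}\varphi_b)\bigr](u^a).
\end{align*}
Here $T^*$ acts on a $(d+1)$-form in the first line and on a $(d-1)$-form in
the second. The $d$-forms in square brackets therefore have norms at most
\[
(d+1)D_{d+1}(T)\|\varphi_b\|\|x\|\quad\text{and}\quad
d\,D_{d-1}(T)\|\varphi_b\|\|Tx\|
\]
respectively. Finally $\|\varphi_b\|\le D_d(L_{n,b})$, and
$|\psi(u^a)|\le D_d(L_{a,-n})\|\psi\|$ for every $d$-form $\psi$. Taking the
supremum over $f$ proves both inequalities.
\end{proof}

\begin{definition}
Let $s<r$ be real and $K\ge1$. An \emph{$(r,s)$-dichotomy} on $[-n,n]$, of
rank $d$ and with constant $K$, is a family $(P_a)_{|a|\le n}$ of rank $d$
projections such that, for $-n\le a\le b\le n$ and $x\in X$, we have
$L_{b,a}P_a=P_bL_{b,a}$ and
\begin{align}
\|L_{b,a}(I-P_a)x\|&\le Ke^{(b-a)s}\|x\|,\label{eq:slow}\\
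\|P_ax\|&\le Ke^{-(b-a)r}\|L_{b,a}x\|.\label{eq:fast}
\end{align}
\end{definition}

Taking $b=a$ in \eqref{eq:fast} shows that $\|P_a\|\le K$.

\begin{lemma}\label{lem:compare}
If $(P_a)$ and $(P'_a)$ are $(r,s)$-dichotomies on $[-n,n]$, of rank $d$ and
with constant $K$, then
\[
\|L_{b,0}(P'_0-P_0)\|\le2K^3e^{br-n(r-s)}\qquad\text{for }0\le b\le n.
\]
\end{lemma}

\begin{proof}
Write $P'_0-P_0=P'_0(I-P_0)-(I-P'_0)P_0$ and let $x\in B_X$. We estimate the
first term by going forward to time $n$:
\begin{align*}
\|L_{b,0}P'_0(I-P_0)x\|&=\|P'_bL_{b,0}(I-P_0)x\|\\
&\le Ke^{-(n-b)r}\|L_{n,0}(I-P_0)x\|\le K^2e^{br-n(r-s)}.
\end{align*}
For the second we go back to time $-n$. The map
$L_{0,-n}\colon\ran P_{-n}\to\ran P_0$ is injective by \eqref{eq:fast}, and
hence onto. So $P_0x=L_{0,-n}y$ with $y\in\ran P_{-n}$ and
$\|y\|\le Ke^{-nr}\|P_0x\|\le K^2e^{-nr}$. Therefore
\[
\|L_{b,0}(I-P'_0)P_0x\|=\|L_{b,-n}(I-P'_{-n})y\|
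\le K^3e^{(b+n)s-nr}\le K^3e^{br-n(r-s)}.\qedhere
\]
\end{proof}

We need the Grassmannian only to translate between projections and
subspaces. For a non-zero finite-dimensional subspace $E$, let
$m(T,E)=\min\{\|Tx\|:x\in E,\ \|x\|=1\}$. The following facts are standard
(compare \cite{Kato}).

\begin{lemma}\label{lem:grass}
The range and kernel of a bounded projection depend continuously on it, and
its rank is locally constant. The function $m$ is jointly continuous.
\end{lemma}

\begin{proof}
Let projections $P$ tend to a projection $Q$ with range $E$. The operator
$W=PQ+(I-P)(I-Q)$ tends to $I$ and satisfies $WQ=PW$. Once $W$ is close to
$I$, we have $\ran P=WE$, and this is the graph of
$(I-Q)W(QW|_E)^{-1}\in L(E,\ker Q)$, which tends to $0$. For kernels,
consider $I-P$. Lastly, $m(T,(I+S)E)$ is the minimum of
$\|T(x+Sx)\|/\|x+Sx\|$ over unit vectors $x\in E$, and this ratio tends
uniformly to $\|T_0x\|$ as $(T,S)\to(T_0,0)$.
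\end{proof}

\section{Oseledets splitting}\label{sec:splitting}

We first record the forms in which we use the theorems of Lusin and Kingman.

A $\PP$-continuous map into a metric space is Borel and has separable range.
Conversely, by Lusin's theorem, a Borel map with separable range is
continuous on closed sets of measure arbitrarily near $1$, so it becomes
$\PP$-continuous when redefined to be constant on a null set. The class of
Borel maps with separable range is closed under pointwise limits and under
continuous operations on finitely many maps.

Call Borel functions $f_n\colon\Omega\to[-\infty,\infty)$, $n\ge0$, a
\emph{subadditive sequence} if $f_0=0$, $f_1^+$ is integrable and
$f_{n+l}\le f_n+f_l\circ\sigma^n$. Kingman's theorem \cite{Kingman} says
that $f_n/n$ converges almost everywhere to the constant
$\inf_{n\ge1}\frac1n\int f_n\dP$, which we call the \emph{rate} of the
sequence.

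\begin{lemma}\label{lem:kingman}
If a subadditive sequence has finite rate $\Delta$, then for almost every
$\omega$,
\[
\max_{-n\le a\le b\le n}\bigl|f_{b-a}(\sigma^a\omega)-(b-a)\Delta\bigr|=o(n).
\]
\end{lemma}

\begin{proof}
Subtracting $n\Delta$ from $f_n$, we may assume that $\Delta=0$. Each $f_n$
is integrable, hence finite almost everywhere. Fix $0<\epsilon<1$ and choose
$C$ so that the set $G$ on which $|f_l|\le C+\epsilon l$ for all $l$ has
positive measure. For integrable $h$, Birkhoff's theorem for $\sigma$ and
$\sigma^{-1}$ gives, almost everywhere,
\[
\sum_{j=a}^{b-1}h(\sigma^j\omega)=(b-a)\int h\dP+o(n)
\quad\text{uniformly for }-2n\le a\le b\le2n.
\]
Apply this to $\mathbf 1_G$ and to $f_1^+$, and put
$\ell=\lfloor\epsilon n\rfloor$ and $M=1+\int f_1^+\dP$. For large $n$,
every block of $\ell$ consecutive times in $[-2n,2n)$ contains a visit to
$G$, and the sum of $f_1^+$ over the block is at most $M\epsilon n$.

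Write $f(a,b)=f_{b-a}(\sigma^a\omega)$. Given $-n\le a\le b\le n$, choose
visit times $a'\in[a-\ell,a)$ and $a''\in[a,a+\ell)$. Then
\[
f(a,b)\ge f(a',b)-f(a',a)\ge-C-(M+3)\epsilon n.
\]
If $a''\le b$ then $f(a,b)\le f(a,a'')+f(a'',b)\le C+(M+2)\epsilon n$, and
otherwise $f(a,b)\le M\epsilon n$. Now let $\epsilon\to0$ along a sequence.
\end{proof}

Let $\Delta_k\in[-\infty,\infty)$ be the rate of the subadditive sequence
given for $n\ge1$ by $f_n(\omega)=\log D_k(\LL^{(n)}_\omega)$. Thus
$\Delta_0=0$, $\Delta_1=\lambda^*$ and $\Delta_k\le k\lambda^*$ for $k\ge1$.

Given $\omega$, we apply Section \ref{sec:forms} to
$L_j=\LL_{\sigma^j\omega}$. There is an invariant Borel set $\Omega_0$ of
full measure on which, for all $k$ and $-n\le a\le b\le n$,
\begin{equation}\label{eq:volumes}
\begin{aligned}
D_k(L_{b,a})&\le e^{(b-a)t+o(n)}&&\text{for each real }t\ge\Delta_k,\\
D_k(L_{n,-n})&=e^{2n\Delta_k+o(n)}>0&&\text{if }\Delta_k>-\infty .
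\end{aligned}
\end{equation}
For finite $\Delta_k$ this is Lemma \ref{lem:kingman}. If
$\Delta_k=-\infty$, apply that lemma to the subadditive sequences
$\max(f_n,nt)$, $t\in\mathbb Z$. Here and below, $o(n)$ terms may depend on
$\omega$, $k$ and the exponential rates involved, but not on $a$ or $b$.

\begin{lemma}\label{lem:kappa}
For almost every $\omega$ we have
$\limsup_{k\to\infty}\Delta_k/k\le\kappa^*\le\alpha(\omega)$.
\end{lemma}

\begin{proof}
Fix $n\ge1$. The functions $\frac1k\log D_k(\LL^{(n)}_\omega)$ are bounded
above by the integrable function $\log^+\|\LL^{(n)}_\omega\|$. By Fatou's
lemma and Lemma \ref{lem:pigeon},
\[
\limsup_{k\to\infty}\frac{\Delta_k}k
\le\limsup_{k\to\infty}\frac1n\int\frac1k\log D_k(\LL^{(n)}_\omega)\dP
\le\frac1n\int\log\|\LL^{(n)}_\omega\|_\ic\dP .
\]
The infimum of the right side over $n$ is $\kappa^*$.

For the second inequality, take a real $t>\alpha(\omega)$. The vectors $y$
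with $|y|:=\sup_{n\ge0}e^{-nt}\|\LL^{(n)}_\omega y\|<\infty$ form a Banach
space $Y$ under the norm $|\cdot|$. It contains $\mathcal V_{t'}(\omega)$
for all $t'<t$, so $X=Y+F$ for some finite-dimensional $F$. By the open
mapping theorem for the addition map $Y\times F\to X$, there is a $C$ such
that each $x\in B_X$ is a sum $y+z$ with $|y|\le C$ and $z\in F\cap CB_X$.
Hence $\LL^{(n)}_\omega B_X$ lies within $Ce^{nt}$ of a compact set. This
gives $\|\LL^{(n)}_\omega\|_\ic\le Ce^{nt}$, and so $\kappa^*\le t$.
\end{proof}

We can now attach a projection to each strictly concave corner of the
sequence $(\Delta_k)$.

\begin{proposition}\label{prop:gap}
Suppose that $d\ge1$, that $\Delta_d$ is finite, and that
$-\infty\le\mu<r<\infty$ satisfy
\begin{equation}\label{eq:corner}
\Delta_{d-1}\le\Delta_d-r,\qquad\Delta_{d+1}\le\Delta_d+\mu .
\end{equation}
Then there is a $\PP$-continuous family of bounded rank $d$ projections
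$\Pi(\omega)$ such that, for almost every $\omega$:
\begin{enumerate}
\item[(i)] $\LL_\omega\Pi(\omega)=\Pi(\sigma\omega)\LL_\omega$;
\item[(ii)] $\limsup_n\frac1n\log\|\LL^{(n)}_\omega(I-\Pi(\omega))\|\le\mu$;
\item[(iii)] $\liminf_n\frac1n\log m(\LL^{(n)}_\omega,F)\ge r$ for every
non-zero finite-dimensional subspace $F$ with $F\cap\ker\Pi(\omega)=\{0\}$;
\item[(iv)] if $x\in X$, $t>\mu$, $C<\infty$, and for infinitely many $n$ we
can write $x=\LL^{(n)}_{\sigma^{-n}\omega}y_n$ with $\|y_n\|\le Ce^{-nt}$,
then $x\in\ran\Pi(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Finite intervals.} Fix $n\ge1$. Each pair $(\varphi,u)$, with
$\varphi$ in the unit ball of $\mathcal A^d$ and $u\in B_X^d$, determines an
open set $\{T:|\varphi(Tu)|>\frac12D_d(T)\}$ of operators. These sets cover
the separable set $\{L_{n,-n}(\omega):\omega\in\Omega_0\}$, so some sequence
of them does. For $\omega\in\Omega_0$ take the first pair in the sequence
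whose set contains $L_{n,-n}(\omega)$, and let $P_{n,a}=P_{n,a}(\omega)$,
$|a|\le n$, be the projections \eqref{eq:cramer}. On the Borel set where a
given pair is chosen, $P_{n,0}$ is a continuous function of $L_{n,0}$ and
$L_{0,-n}$. Hence $P_{n,0}$ is Borel with separable range.

Let $s\in(\mu,r)$ be arbitrary; the projections do not depend on it. Since
$|\delta|>\frac12D_d(L_{n,-n})$, \eqref{eq:volumes} and \eqref{eq:corner}
give
\begin{gather*}
\Gamma_{b,a}\le e^{-(b-a)\Delta_d+o(n)},\\
D_{d+1}(L_{b,a})\le e^{(b-a)(\Delta_d+s)+o(n)},\qquad
D_{d-1}(L_{b,a})\le e^{(b-a)(\Delta_d-r)+o(n)}.
\end{gather*}
By Lemma \ref{lem:cramer}, $(P_{n,a})_{|a|\le n}$ is an $(r,s)$-dichotomy
with constant $e^{o(n)}$.

\emph{The limit.} The family $(P_{n+1,a})_{|a|\le n}$ is another such
dichotomy, so Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:cauchy}
\|L_{b,0}(P_{n+1,0}-P_{n,0})\|\le e^{br-n(r-s)+o(n)}
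\qquad\text{for }0\le b\le n.
\end{equation}
With $b=0$ this shows that $P_{n,0}$ converges in norm to a projection
$\Pi=\Pi(\omega)$, which has rank $d$ by Lemma \ref{lem:grass}. As a
pointwise limit, $\Pi$ is Borel with separable range. It is therefore
$\PP$-continuous once it is set equal to a fixed rank $d$ projection on a
null set. We check (i)--(iv) on $\Omega_0$, before this modification.

(i) Both $(P_{n+1,a+1}(\omega))_{|a|\le n}$ and
$(P_{n,a}(\sigma\omega))_{|a|\le n}$ are dichotomies with constant
$e^{o(n)}$ for the sequence of operators attached to $\sigma\omega$. By
Lemma \ref{lem:compare}, $P_{n+1,1}(\omega)\to\Pi(\sigma\omega)$. Now pass
to the limit in $\LL_\omega P_{n+1,0}(\omega)=P_{n+1,1}(\omega)\LL_\omega$.

(ii) By \eqref{eq:slow} and \eqref{eq:cauchy},
\begin{align*}
\|L_{b,0}(I-\Pi)\|&\le\|L_{b,0}(I-P_{b,0})\|
+\sum_{n\ge b}\|L_{b,0}(P_{n+1,0}-P_{n,0})\|\\
&\le e^{bs+o(b)}+\sum_{n\ge b}e^{br-n(r-s)+o(n)}\le e^{bs+o(b)}.
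\end{align*}
Let $s$ decrease to $\mu$.

(iii) Since $m(P_{n,0},F)\to m(\Pi,F)>0$, this follows from the bound
$m(L_{n,0},F)\ge e^{nr-o(n)}m(P_{n,0},F)$ given by \eqref{eq:fast}.

(iv) Choose $s<t$. Along the given values of $n$, \eqref{eq:slow} yields
\[
\|(I-P_{n,0})x\|=\|L_{0,-n}(I-P_{n,-n})y_n\|\le Ce^{n(s-t)+o(n)}\to0 .
\qedhere
\]
\end{proof}

The Main Theorem is the combination of Claims \ref{clm:existence} and
\ref{clm:uniqueness} below. From now on we assume that $\kappa^*<\lambda^*$.

\subsection{Existence of an Oseledets splitting}

The exponents will be the slopes of the least concave majorant of
$k\mapsto\Delta_k$. Put $c_1=0$. Given $c_i$ with $\Delta_{c_i}$ finite, let
\begin{equation}\label{eq:slopes}
\lambda_i=\max\Bigl\{\kappa^*,\
\sup_{k>c_i}\frac{\Delta_k-\Delta_{c_i}}{k-c_i}\Bigr\}.
\end{equation}
If $\lambda_i=\kappa^*$, set $p=i-1$ and stop. Otherwise, since the
quotients have upper limit at most $\kappa^*$ by Lemma \ref{lem:kappa}, the
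supremum is attained, and only at finitely many $k$. Let $c_{i+1}$ be the
largest of these. If the process never stops, set $p=\infty$.

We have $\lambda_1=\lambda^*$, so $p\ge1$. By the choice of $c_{i+1}$, every
quotient in the definition of $\lambda_{i+1}$ is less than $\lambda_i$. As
$\lambda_{i+1}$ is either one of these quotients or $\kappa^*$, it follows
that $\lambda_{i+1}<\lambda_i$. If $p<\infty$ then
$\lambda_{p+1}=\kappa^*$. If $p=\infty$ then $\lambda_i\to\kappa^*$ by Lemma
\ref{lem:kappa}, because $\kappa^*<\lambda_i\le\Delta_{c_{i+1}}/c_{i+1}$.

For $1\le i\le p$, \eqref{eq:slopes} shows that \eqref{eq:corner} holds with
$d=c_{i+1}$, $r=\lambda_i$ and $\mu=\lambda_{i+1}$. Let $\Pi_i$ be the
projection given by Proposition \ref{prop:gap}, and let $\Pi_0=0$. We work
on an invariant Borel set of full measure on which all the preceding almost
everywhere statements hold. On this set define
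\[
V_i(\omega)=\ker\Pi_{i-1}(\omega),\qquad
E_i(\omega)=V_i(\omega)\cap\ran\Pi_i(\omega),
\]
including $V_{p+1}$ if $p<\infty$. Off this set, give each map a constant
value of the same dimension and codimension.

\begin{claim}\label{clm:existence}
We have $\alpha(\omega)=\kappa^*$ almost everywhere, so that $\mathcal R$ is
quasi-compact, and the $\lambda_i$, $V_i$ and $E_i$ form a $\PP$-continuous
Oseledets splitting.
\end{claim}

\begin{proof}
The space $V_i$ is closed, of codimension $c_i$. By (ii), vectors in
$V_{i+1}$ have exponent at most $\lambda_{i+1}$. By (iii), each
$v\notin V_{i+1}$ satisfies
$\liminf_n\frac1n\log\|\LL^{(n)}_\omega v\|\ge\lambda_i$. Hence
$V_{i+1}=\mathcal V_{\lambda_{i+1}}$, while $V_1=X=\mathcal V_{\lambda_1}$
because $\lambda_1=\lambda^*$. This proves (3) of Definition
\ref{def:splitting}. Since the $\lambda_i$ reach or decrease to $\kappa^*$,
we get $\alpha(\omega)\le\kappa^*$, and Lemma \ref{lem:kappa} gives
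equality. For the same reason, each vector with exponent above $\kappa^*$
lies in some $V_i\setminus V_{i+1}$. These sets are non-empty, so (1) and
(2) follow.

If $v\in V_i$, then $v-\Pi_iv\in V_{i+1}\subset V_i$, and so
$\Pi_iv\in E_i$. As $E_i\cap V_{i+1}=\{0\}$, we obtain (4), with
$\dim E_i=c_{i+1}-c_i$. By (i), $\LL_\omega$ maps $V_i(\omega)$ into
$V_i(\sigma\omega)$ and $E_i(\omega)$ into $E_i(\sigma\omega)$. The latter
map is injective, since non-zero vectors of $E_i(\omega)$ have finite
exponent, and so it is onto. This is (5).

Finally, $\Pi_i(I-\Pi_{i-1})$ maps $X$ into $E_i$ and is the identity on
$E_i$. It is thus a $\PP$-continuous projection with range $E_i$, and Lemma
\ref{lem:grass} shows that $E_i$ and $V_i$ are $\PP$-continuous.
\end{proof}

\subsection{Uniqueness of the Oseledets splitting}

As in \cite{FLQ2}, uniqueness comes down to Poincar\'e recurrence.

\begin{claim}\label{clm:uniqueness}
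Every $\PP$-continuous Oseledets splitting agrees almost everywhere with the
one constructed above.
\end{claim}

\begin{proof}
Conditions (1)--(3) determine $p$, the $\lambda_i$ and the $V_i$. Fix $i$,
and let $E'$ be a $\PP$-continuous map that satisfies (4) and (5) in place
of $E_i$. Fix $t\in(\lambda_{i+1},\lambda_i)$ and put
\[
C(\omega)=\sup_{n\ge0}\frac{e^{nt}}{m(\LL^{(n)}_\omega,E'(\omega))}.
\]
The denominators are positive by (5), and $C$ is measurable by Lemma
\ref{lem:grass}. Since $E'\cap\ker\Pi_i=\{0\}$, property (iii) shows that
$C$ is finite almost everywhere. Apply Poincar\'e recurrence for
$\sigma^{-1}$ to the sets $\{C\le N\}$, $N\in\mathbb N$. For almost every
$\omega$ we find an $N$ such that $C(\sigma^{-n}\omega)\le N$ for infinitely
many $n$.

Let $x\in E'(\omega)$. By (5), $x=\LL^{(n)}_{\sigma^{-n}\omega}y_n$ with
$y_n\in E'(\sigma^{-n}\omega)$, and for these $n$ we have
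$\|y_n\|\le Ne^{-nt}\|x\|$. By (iv), $x\in\ran\Pi_i(\omega)$. Hence
$E'(\omega)\subset V_i(\omega)\cap\ran\Pi_i(\omega)=E_i(\omega)$. The two
spaces have the same dimension by (4), so they are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blumenthal}
A.~Blumenthal, \emph{A volume-based approach to the multiplicative ergodic
theorem on Banach spaces}, Discrete Contin. Dyn. Syst. \textbf{36} (2016),
2377--2403.

\bibitem{BG}
J.~Bourgain and M.~Goldstein, \emph{On nonperturbative localization with
quasi-periodic potential}, Ann. of Math. (2) \textbf{152} (2000), 835--879.

\bibitem{Coppel}
W.~A. Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math.
629, Springer, 1978.

\bibitem{FLQ1}
G.~Froyland, S.~Lloyd and A.~Quas, \emph{Coherent structures and isolated
spectrum for Perron--Frobenius cocycles}, Ergodic Theory Dynam. Systems
\textbf{30} (2010), 729--756.

\bibitem{FLQ2}
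G.~Froyland, S.~Lloyd and A.~Quas, \emph{A semi-invertible Oseledets theorem
with applications to transfer operator cocycles}, arXiv:1001.5313 (the
version referred to here); Discrete Contin. Dyn. Syst. \textbf{33} (2013),
3835--3860.

\bibitem{GVR}
M.~Ghani Varzaneh and S.~Riedel, \emph{Oseledets splitting and invariant
manifolds on fields of Banach spaces}, arXiv:1912.07985.

\bibitem{GTQ1}
C.~Gonz\'alez-Tokman and A.~Quas, \emph{A semi-invertible operator Oseledets
theorem}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1230--1272.

\bibitem{GTQ2}
C.~Gonz\'alez-Tokman and A.~Quas, \emph{A concise proof of the
multiplicative ergodic theorem on Banach spaces}, J. Mod. Dyn. \textbf{9}
(2015), 237--255.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Kingman}
J.~F.~C. Kingman, \emph{Subadditive ergodic theory}, Ann. Probab. \textbf{1}
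(1973), 883--909.

\bibitem{Lee}
G.~Lee, \emph{Constructing the Oseledets decomposition with subspace growth
estimates}, arXiv:2110.13226.

\bibitem{LianLu}
Z.~Lian and K.~Lu, \emph{Lyapunov exponents and invariant manifolds for
random dynamical systems in a Banach space}, Mem. Amer. Math. Soc.
\textbf{206} (2010), no.~967.

\bibitem{Mane}
R.~Ma\~n\'e, \emph{Lyapounov exponents and stable manifolds for compact
transformations}, Geometric dynamics, Lecture Notes in Math. 1007, Springer,
1983, 522--577.

\bibitem{Oseledets}
V.~I. Oseledets, \emph{A multiplicative ergodic theorem. Characteristic
Ljapunov exponents of dynamical systems}, Trudy Moskov. Mat. Ob\v s\v c.
\textbf{19} (1968), 179--210.

\bibitem{QTZ}
A.~Quas, P.~Thieullen and M.~Zarrabi, \emph{Explicit bounds for separation
between Oseledets subspaces}, arXiv:1808.07230.

\bibitem{Raghunathan}
M.~S. Raghunathan, \emph{A proof of Oseledec's multiplicative ergodic
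theorem}, Israel J. Math. \textbf{32} (1979), 356--362.

\bibitem{Ruelle}
D.~Ruelle, \emph{Characteristic exponents and invariant manifolds in Hilbert
space}, Ann. of Math. (2) \textbf{115} (1982), 243--290.

\bibitem{Thieullen}
P.~Thieullen, \emph{Fibr\'es dynamiques asymptotiquement compacts. Exposants
de Lyapounov. Entropie. Dimension}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{4} (1987), 49--97.

\bibitem{Zaidan}
A.~Zaidan, \emph{Effective multiplicative ergodic theorems for Banach space
cocycles}, arXiv:2610.31921.

\end{thebibliography}

\end{document}
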